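\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nrct}{n_{\rm RCT}}
\newcommand{\nec}{n_{\rm EC}}
\newcommand{\bpA}{\bar\pi_A}
\newcommand{\bpS}{\bar\pi_S}

\title{\bf The Exact Power Frontier and Minimum Sample Size for Hybrid Controlled Trials with Capped Type I Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hybrid controlled trials (HCTs) use external controls (ECs) to reduce the size of a randomized controlled trial (RCT). Borrowing cannot increase power if the nominal type I error must hold under every outcome drift. A common compromise is to hold the nominal level when there is no drift and to cap the type I error otherwise. We determine the largest power, and hence the smallest sample size, that any analysis can achieve under this compromise. For normal outcomes, the most powerful test is unique and has a closed-form boundary, whose three constants are the unique solution of three scalar equations. Its least favorable distribution has exactly two support points. The solution keeps this form when ECs are not allowed to overturn a convincing RCT result. With covariates and a nonparametric model for bounded outcomes, the same frontier bounds the asymptotic power of every valid test. A single test attains it and respects the cap under arbitrary drift, even if all its working models are wrong. We also solve the Gaussian problem with any finite number of convex null hypotheses, each with its own level, which covers selective borrowing from several sources.
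\end{abstract}

\noindent{\it Keywords:} Dynamic borrowing; External control; Least favorable distribution; Outcome drift; Semiparametric efficiency.

\section{Introduction}

When randomized controls are hard to recruit, a trial can supplement them with ECs from earlier studies or routine care \citep{pocock}. The risk is \emph{outcome drift}, a difference between ECs and RCT controls that remains after adjustment for covariates. Test-then-pool rules \citep{viele}, robust priors \citep{schmidli} and selective borrowing \citep{gao} respond by using the ECs less when the two groups disagree.

The sponsor must decide in advance how many patients to randomize. \citet{zhu} answer this question for an inverse probability weighting (IPW) analysis of ECs that are assumed free of drift. They list protection against residual drift and the use of efficient estimators among the problems left open. Behind both is a question that does not depend on any estimator: \emph{if the ECs may have drifted, how few patients can be randomized, and which analysis should be used?}

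Existing work answers it under two kinds of requirement. If one level must hold under all drift, the RCT-only test cannot be improved \citep{ks20,ks24}. If the drift is known to be bounded, tests can be corrected for the largest bias \citep{yi,kimura}, and \citet{cui} derive the maximin test and sample size in a normal model. Those tests offer no guarantee when the bound is wrong. Much of dynamic borrowing follows a third route: it aims for the nominal level without drift and limits the inflation under drift. \citet{nik} calibrate a power prior for this purpose. Closest to our work, \citet{cald} clip the significance threshold of a Bayesian test between a floor and a cap, and present the result as an approximate solution of a constrained problem. To our knowledge, neither the best attainable power nor an optimal test has been found for this third requirement. Table~\ref{tab} compares the approaches.

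We solve this problem exactly. The difficulty is that the cap is a continuum of constraints, one for each value of the drift. Duality reduces such problems to finding a least favorable distribution \citep{kw}, which in general has to be approximated numerically \citep{emw,arad}. The same is true of the analogous estimation problem, in which one minimizes risk at zero bias subject to a bound on maximum risk \citep{hl,bickel,aks}. We show that in our testing problem a single drift value carries the entire cap. The reason is that the candidate likelihood ratio tests have rejection probabilities with only one peak, so a stationary point is a global maximum. This step uses variation diminishing \citep{karlin} in one dimension and log-concavity \citep{prekopa} in several.

We make three contributions. First, we give the most powerful test and the exact power frontier for normal outcomes (Theorem~\ref{t1}). Second, we prove that this frontier is the attainable asymptotic bound in a nonparametric model with covariates (Theorem~\ref{t2}), and turn it into a minimum sample size (Theorem~\ref{t3}). Third, we extend the solution to several convex null hypotheses with different levels (Theorem~\ref{t4}). All proofs are in the Appendix.

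\begin{table}[t]
\centering\small
\caption{Type I error guarantees and optimality results for borrowing.}\label{tab}
\begin{tabularx}{\textwidth}{lXX}
\toprule
Literature & Type I error guarantee & Optimality\\
\midrule
\citet{zhu} & Nominal without drift & Fixed IPW analysis\\
\citet{ks20} & One level under all drift & RCT-only test is optimal\\
\citet{kimura} & Nominal under bounded drift & Among borrowing weights\\
\citet{cui} & Nominal under bounded drift & All tests, normal model\\
\citet{cald} & Cap under all drift & Approximate\\
\midrule
This paper & Nominal without drift, and cap under all drift & All tests, normal and nonparametric models\\
\bottomrule
\end{tabularx}
\end{table}

\section{Hybrid Controlled Trials}\label{s2}

We use the setting of \citet{zhu}. The data are $n$ independent copies of $O=(S,X,A,Y)$, where $S=1$ marks the RCT and $S=0$ the ECs. Write $\pi_S(x)=\Pr(S=1\mid X=x)$ and $\bpS=\Pr(S=1)$, so that the planned sizes are $\nrct=n\bpS$ and $\nec=n-\nrct$. In the RCT, $A=1$ with known probability $\bpA\in(0,1)$, independently of $X$ and the potential outcomes. All ECs have $A=0$.

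There are three groups $j\in\{1,0,E\}$, with indicators $I_1=SA$, $I_0=S(1-A)$ and $I_E=1-S$. Given $X$, they have probabilities
\[
e_1=\bpA\pi_S,\qquad e_0=(1-\bpA)\pi_S,\qquad e_E=1-\pi_S .
\]
Let $m_j(X)$ and $v_j(X)$ be the conditional mean and variance of $Y$ in group $j$. The average treatment effect in the RCT population is $\tau=\E\{m_1(X)-m_0(X)\mid S=1\}$, and the drift is the function $b=m_E-m_0$. We test $H_0:\tau\le0$.

Fix a floor, a nominal level and a cap, with $0\le\alpha_L<\alpha<\alpha_U<1$. Let $z_q=\Phi^{-1}(q)$ and $z_L=z_{1-\alpha_L}$. A test must meet three requirements.
\begin{itemize}
\item[(R1)] Its type I error is at most $\alpha$ when $b=0$.
\item[(R2)] Its type I error is at most $\alpha_U$ for every $b$.
\item[(R3)] It rejects whenever the RCT-only $z$-statistic exceeds $z_L$.
\end{itemize}
Requirement (R3) is the floor of \citet{cald}. It preserves the power of the RCT-only test at level $\alpha_L$ under any drift. It is optional, since $\alpha_L=0$ removes it. The objective is power at the design effect when $b=0$.

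\begin{remark}[The normal model]\label{r1}
Suppose there are no covariates, the group sizes are fixed, and outcomes are normal with known variance $\sigma^2$. Define
\[
Z=\frac{\bar Y_1-\bar Y_0}{\sigma\{\nrct\bpA(1-\bpA)\}^{-1/2}},\qquad
R=\frac{\bar Y_{\rm RCT}-\bar Y_E}{\sigma(1/\nrct+1/\nec)^{1/2}},
\]
where $\bar Y_{\rm RCT}$ averages all randomized patients. Then
\begin{equation}\label{canon}
(Z,R)\sim N\{(u,\eta),I_2\}.
\end{equation}
Here $u$ is the standardized effect and $\eta-ku$ is a negative multiple of $b$, where $k^2=\bpA\nec/\{(1-\bpA)n\}$. Thus no drift means $\eta=ku$.

The grand mean and the within-group residuals are independent of $(Z,R)$. The expected grand mean is a free parameter. If we hold it at its value under the design alternative, these statistics act only as a source of randomization. Any upper bound for randomized tests in \eqref{canon} therefore holds for all tests based on the full data.
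\end{remark}

\section{Power and Sample Size Calculations}

\subsection{Power Formula}

For a test $\delta:\R^2\to[0,1]$ in \eqref{canon}, let $p_\delta(u,\eta)=\E\,\delta(Z,R)$. The design alternative is $(\mu,d)$, where $\mu>0$ and $d=k\mu>0$. For $w_0,w_1\ge0$ and $\xi\in\R$, define
\begin{equation}\label{bdry}
t(r)=\min\left[z_L,\ \frac\mu2+\frac1\mu\log\left\{w_0e^{-dr+d^2/2}+w_1e^{(\xi-d)r-(\xi^2-d^2)/2}\right\}\right].
\end{equation}
The test $\one\{Z>t(R)\}$ has rejection probability
\[
s(\eta)=\int\Phi\{-t(r)\}\,\Phi'(r-\eta)\,dr
\]
at $(0,\eta)$.

\begin{theorem}[Exact power frontier]\label{t1}
\leavevmode
\begin{itemize}
\item[(a)] The equations
\begin{equation}\label{eqs}
s(0)=\alpha,\qquad s(\xi)=\alpha_U,\qquad s'(\xi)=0
\end{equation}
have exactly one solution $(w_0,w_1,\xi)\in[0,\infty)^2\times\R$. It satisfies $w_0>0$, $w_1>0$ and $\xi>d$.
\item[(b)] For this solution, $\delta^*=\one\{Z>t(R)\}$ satisfies (R1)--(R3). Moreover, $p_{\delta^*}(u,\eta)\le\alpha$ whenever $u\le0$ and $\eta\le0$.
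\item[(c)] Every test satisfying (R1)--(R3) has power at $(\mu,d)$ at most
\begin{equation}\label{Pi}
\Pi(\mu,d)=\int\Phi\{\mu-t(r)\}\,\Phi'(r-d)\,dr,
\end{equation}
with equality if and only if it equals $\delta^*$ almost everywhere.
\item[(d)] For arbitrary $w_0,w_1\ge0$ and $\xi$, with $t$ and $s$ computed from them,
\begin{equation}\label{dual}
\Pi(\mu,d)\le\int\Phi\{\mu-t(r)\}\Phi'(r-d)\,dr+w_0\{\alpha-s(0)\}+w_1\{\alpha_U-s(\xi)\}.
\end{equation}
\end{itemize}
\end{theorem}

The optimal test compares the RCT-only $p$-value with the threshold $\Phi\{-t(R)\}$. In the normal model, $R$ can be computed without unblinding. The test is a likelihood ratio test, subject to the floor, against a null distribution with two support points: no drift, $(0,0)$, and one worst-case drift, $(0,\xi)$. Part (d) certifies the accuracy of any numerical solution of \eqref{eqs}.

\begin{remark}[Clipping is not optimal]
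The cap $\alpha_U=s(\xi)$ is an average of the nonconstant function $\Phi\{-t(r)\}$. The optimal threshold therefore exceeds $\alpha_U$ for some $r$. By uniqueness, any rule satisfying (R1)--(R3) that enforces the cap by never rejecting when the RCT $p$-value exceeds $\alpha_U$ has strictly less power.
\end{remark}

\begin{remark}[Other alternatives]
The power of $\delta^*$ at any $(u,\eta)$ is at least $\Phi(u-z_L)$, and it tends to this value as $|\eta|\to\infty$. A positive floor is therefore advisable in practice. Since $t'\le(\xi-d)/\mu$, power without drift is nondecreasing in the effect whenever $k(\xi-d)\le\mu$. In that case $\delta^*$ also maximizes the minimum power over all effects at least as large as the design effect.
\end{remark}

\subsection{Optimality with Covariates and General Outcomes}

With covariates, the drift is an unknown function, and one might hope to gain by choosing which patients or subgroups to borrow. We show that this cannot improve on \eqref{Pi}. Let $H=(e_0/v_0+e_E/v_E)^{-1}$, $a=H/v_E$, and
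\begin{align*}
U_R&=S(m_1-m_0)+\frac{I_1(Y-m_1)}{\bpA}-\frac{I_0(Y-m_0)}{1-\bpA},\\
U_D&=a\left\{\frac{(1-\pi_S)I_0}{1-\bpA}-\pi_SI_E\right\}(Y-m_0).
\end{align*}
The first is the covariate-adjusted RCT score. The second measures disagreement between the two control groups. The efficient variance of the RCT alone, and the efficient variance when $b=0$ is assumed \citep{li}, are
\begin{align*}
V_R&=\bpS^{-2}\,\E\{\pi_S(m_1-m_0-\tau)^2+\pi_S^2(v_1/e_1+v_0/e_0)\},\\
V_H&=\bpS^{-2}\,\E\{\pi_S(m_1-m_0-\tau)^2+\pi_S^2(v_1/e_1+H)\}.
\end{align*}

Set aside two pilot subsamples of size $\ell_n$, where $\ell_n\to\infty$ and $\ell_n=o(n)$. The test has three steps.
\begin{enumerate}
\item On the first pilot, fit $\hat m_1,\hat m_0,\hat\pi_S$ with values in $[0,1]$, and $\hat a$ with values in a fixed compact subset of $(0,\infty)$. Substitute them into the scores to obtain $\hat U=(\hat U_R,\hat U_D)^\top$.
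\item On the second pilot, compute the sample covariance $\hat\Sigma$ of $\hat U$. Let $\hat M$ be lower triangular, with positive diagonal and $\hat M\hat\Sigma\hat M^\top=I_2$. If $\hat\Sigma$ is singular, take $\hat M=I_2$.
\item On the remaining $N=n-2\ell_n$ units, compute $(Z_n,R_n)^\top=\hat MN^{-1/2}\sum_i\hat U_i$. Let $\hat\delta_n=\one\{Z_n>\hat t(R_n)\}$, where $\hat t$ is the boundary of Theorem~\ref{t1} for a positive pair $(\hat\mu,\hat d)$. This pair may be prespecified or computed from the pilots.
\end{enumerate}
The law $P_n$ of $O$ may change with $n$, so the guarantees below are uniform.

\begin{assumption}[Regularity]\label{a1}
We have $Y\in[0,1]$ and $0<\pi_S<1$. For some $\epsilon>0$ and all $n$, $v_1,v_0,v_E\ge\epsilon$ and $\E\{\pi_S(1-\pi_S)\}\ge\epsilon$.
\end{assumption}

\begin{assumption}[No drift and estimable nuisance functions]\label{a2}
We have $b=0$. In the $L^2(P_n)$ norm, the errors of $\hat m_1,\hat m_0,\hat\pi_S,\hat a$ are $o_p(1)$, and $\|\hat\pi_S-\pi_S\|\,\|\hat m_0-m_0\|=o_p(n^{-1/2})$.
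\end{assumption}

For example, correctly specified smooth parametric models with $\ell_n\approx n/\log n$ give these rates. We call a sequence of tests $\delta_n$ \emph{valid} if the following three conditions hold.
\begin{itemize}
\item $\limsup\E\delta_n\le\alpha$ along every null sequence satisfying Assumptions~\ref{a1} and~\ref{a2}.
\item $\limsup\E\delta_n\le\alpha_U$ along every null sequence satisfying Assumption~\ref{a1}.
\item $\delta_n=1$ whenever $Z_n>z_L$.
\end{itemize}
A competing test may use all $n$ observations in any way.

\begin{theorem}[Nonparametric power frontier]\label{t2}
\leavevmode
\begin{itemize}
\item[(a)] The sequence $\hat\delta_n$ is valid for every choice of $(\hat\mu,\hat d)$.
\end{itemize}
Now let $P_n$ satisfy Assumptions~\ref{a1} and~\ref{a2}, with $\sqrt n\,\tau/\sqrt{V_R}\to\mu>0$ and $V_R/V_H\to1+k^2$. Then $k>0$, and:
\begin{itemize}
\item[(b)] Every valid sequence satisfies $\limsup\E_{P_n}\delta_n\le\Pi(\mu,k\mu)$.
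\item[(c)] If $(\hat\mu,\hat d)\to(\mu,k\mu)$ in probability, then $\E_{P_n}\hat\delta_n\to\Pi(\mu,k\mu)$. This holds for
\[
\hat\mu=\frac{\sqrt n\,\tau_n^*\bar S}{\hat\Sigma_{11}^{1/2}},\qquad
\hat d=\frac{\hat\mu\,|\hat\Sigma_{12}|}{(\det\hat\Sigma)^{1/2}},
\]
whenever the design effect $\tau_n^*$ satisfies $\tau_n^*/\tau(P_n)\to1$. Here $\bar S$ is the pilot RCT proportion, and a value that is not finite and positive is replaced by $1$.
\end{itemize}
\end{theorem}

\begin{remark}[What the cap relies on]
The cap uses only randomization and Assumption~\ref{a1}. The drift may have any size and shape, and all four fitted functions may be inconsistent. Misspecifying $(\hat\mu,\hat d)$ affects power but neither level.
\end{remark}

\subsection{Minimum Sample Size}

Write $\mu_H=(\mu^2+d^2)^{1/2}$. At the design effect $\tau$,
\begin{equation}\label{nc}
\mu^2=n\tau^2/V_R,\qquad \mu_H^2=n\tau^2/V_H
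\end{equation}
are the squared noncentralities without borrowing and with full borrowing.

\begin{theorem}[Monotonicity and strict bounds]\label{t3}
On $\{0<\mu<\mu_H\}$, the frontier $\Pi$ is continuous and strictly increasing in each of $\mu$ and $\mu_H$. It satisfies
\begin{equation}\label{sand}
\Phi(\mu-z_{1-\alpha})<\Pi<\min\{\Phi(\mu-z_{1-\alpha_U}),\ \Phi(\mu_H-z_{1-\alpha})\}.
\end{equation}
\end{theorem}

Fix $\nec$, $\bpA$, the conditional outcome laws, and the covariate densities $f_1$ in the RCT and $f_0$ in the ECs. The control term of $V_H/n$ is
\[
\int\frac{f_1^2}{(1-\bpA)\nrct f_1/v_0+\nec f_0/v_E},
\]
and the other terms of $V_H/n$ and $V_R/n$ are proportional to $1/\nrct$. Both noncentralities therefore increase with $\nrct$. Hence \emph{the minimum sample size over all analyses is the smallest $\nrct$ with $\Pi\ge1-\beta$}. This is exact in the normal model, and holds in the local asymptotic sense of Theorem~\ref{t2} otherwise. The upper bounds in \eqref{sand} are the ones given by the Neyman--Pearson lemma for each level separately. Neither is ever attained.

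\begin{remark}[Design inputs]
With a constant effect and common residual variance $\sigma^2$, \eqref{nc} becomes
\[
\mu^2=\frac{\nrct\tau^2\bpA(1-\bpA)}{\sigma^2},\qquad
\mu_H^2=\frac{\nrct\tau^2}{\sigma^2}\left[\frac1{\bpA}+\frac1{\bpS}\E\left\{\frac{\pi_S^2}{1-\bpA\pi_S}\right\}\right]^{-1}.
\]
Under the logit-normal working model of \citet{zhu}, the expectation is determined by $\bpA$, $\bpS$ and their overlap coefficient $\phi$. The inputs are then the five conventional ones, $\nec$, $\phi$, the cap, and the optional floor. The cap can be agreed with a regulator, whereas the number of drift-free ECs has to be guessed.
\end{remark}

\subsection{Bounded Drift and Several Sources}

A protocol may require the nominal level over a range of plausible drifts. Without the cap and floor, this is the maximin problem solved by \citet{cui}.

\begin{corollary}[Bounded drift]\label{c1}
In \eqref{canon}, replace (R1) by level $\alpha$ on $\{u\le0,\ |\eta-ku|\le\Delta\}$. Consider the minimum power over $\{u=\mu,\ |\eta-k\mu|\le\Delta\}$.
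\begin{itemize}
\item[(a)] If $k\mu\le2\Delta$, the RCT-only level-$\alpha$ test maximizes it.
\item[(b)] Otherwise, construct $\delta^*$ for $(\mu,d)$ with $d=k\mu-2\Delta$. The minimum power is at most $\Pi(\mu,d)$. This bound is attained if and only if $p_{\delta^*}(\mu,d+2\Delta)\ge\Pi(\mu,d)$, and then $\delta^*(Z,R-\Delta)$ attains it. For fixed $(\mu,d)$, the condition holds for all sufficiently small $\Delta$.
\end{itemize}
\end{corollary}

The finite form of the solution does not depend on the drift being scalar. Let $T\sim P_\theta=N(\theta,I_p)$, fix an alternative $\theta_*$, and write $L_\theta=dP_\theta/dP_{\theta_*}$.

\begin{theorem}[One support point for each convex null]\label{t4}
Let $\Theta_1,\dots,\Theta_J\subset\R^p$ be nonempty closed convex sets that do not contain $\theta_*$, and let $\alpha_1,\dots,\alpha_J\in(0,1)$. Among tests with $\sup_{\Theta_j}\E_\theta\delta\le\alpha_j$ for every $j$, the maximum power at $\theta_*$ is
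\[
\min_{w_j\ge0,\ \theta_j\in\Theta_j}\left[\sum_{j=1}^Jw_j\alpha_j+\E_{\theta_*}\Big\{1-\sum_{j=1}^Jw_jL_{\theta_j}(T)\Big\}_+\right].
\]
The minimum is attained. For any minimizer, $\one\{\sum_jw_jL_{\theta_j}(T)<1\}$ is the most powerful test, and it is unique almost everywhere.
\end{theorem}

\begin{remark}[Selective borrowing]
Suppose there are $K$ normal EC sources with known variances. Require level $\alpha$ whenever at most $m$ sources drift, and level $\alpha_U$ always. Each set of $m$ sources defines a convex null hypothesis. The best selective borrowing test at a given alternative is therefore defined by at most $\binom Km+1$ exponentials. For a single convex null, the nearest null point is classically least favorable. For unions of convex sets, \citet{gjn} give nearly optimal tests, whereas Theorem~\ref{t4} is exact for a simple alternative.
\end{remark}

\section{Application}

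\citet{zhu} design the INJeCT-LUNG trial with $\alpha=0.10$, event-free rates $0.485$ and $0.603$, and $300$ ECs. They obtain $80.4\%$ power by randomizing $132$ treated and $44$ control patients. For illustration, we treat the covariates as nonprognostic and use the unadjusted and IPW variances for $V_R$ and $V_H$. This gives $\mu=1.363$, $\mu_H=2.138$ and $d=1.647$. We take $\alpha_L=0$. The values below are approximate evaluations of the one-dimensional integrals in Theorem~\ref{t1}, and no proof depends on them.

With the cap $\alpha_U=0.30$, both upper bounds in \eqref{sand} are about $0.80$, so the target appears to be within reach. It is not. The constants $(w_0,w_1,\xi)=(1,0.46,2.2)$ give a test with $s(0)\approx0.098$, $\max s\approx0.29$ and power $0.74$, and the right side of \eqref{dual} is about $0.748$. The best attainable power is thus between $0.74$ and $0.75$. The RCT alone has power $0.53$.

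The constants $(1.5,0.06,2.8)$ turn \eqref{dual} into approximately $\Pi\le0.764+0.06\,\alpha_U$. Any analysis that has level $0.10$ and $80\%$ power without drift must therefore have worst-case type I error of about $0.6$ or more. This is twice the value implied by comparison with the RCT-only test.

\section{Discussion}

Once a nominal level and a cap are fixed, the best attainable power depends on the design only through two noncentralities, and one explicit test attains it. The frontier gives a minimum sample size for planning. It also gives an absolute benchmark for any borrowing method, Bayesian or frequentist.

Several questions remain. First, we maximize power at a design alternative and protect it elsewhere through the floor. We have not solved the problem in which (R3) is replaced by a direct bound on worst-case power, or the bounded-drift problem when the condition of Corollary~\ref{c1} fails. The frontier with $\alpha_L=0$ is an upper bound for both. Second, for sequential designs with fixed allocation, our bound applies to the maximum sample size but not to the expected sample size. Third, Theorem~\ref{t2} is asymptotic, assumes bounded outcomes and uses sample splitting. We have not studied its small-sample accuracy by simulation.

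\appendix
\section{Proofs}

\subsection{Two Lemmas}

Take $\theta_*$, $\Theta_j$ and $\alpha_j$ as in Theorem~\ref{t4}, and write $P_*$ and $\E_*$ for probability and expectation at $\theta_*$. Let $F$ be a Borel set with $\sup_{\Theta_j}P_\theta(F)<\alpha_j$ for every $j$. For $w_j\ge0$ and $\theta_j\in\Theta_j$, put
\[
\Lambda=\sum_jw_jL_{\theta_j},\qquad C=F\cup\{\Lambda<1\},\qquad
B=\sum_jw_j\alpha_j+\E_*\{\one_C(1-\Lambda)\}.
\]
The function $\Lambda$ is real analytic. It is either zero or unbounded, because $\theta_j\ne\theta_*$. Hence $\{\Lambda=1\}$ is a null set.

\begin{lemma}[Finite dual problem]\label{l1}
\leavevmode
\begin{itemize}
\item[(a)] If a test $\delta$ equals $1$ on $F$, then
\[
B-\E_*\delta\ge\sum_jw_j(\alpha_j-\E_{\theta_j}\delta),
\]
with equality if and only if $\delta=\one_C$ almost everywhere.
\item[(b)] $B$ attains its minimum over $(w_j,\theta_j)_{j\le J}$. At any minimizer, each $j$ satisfies one of the following, where $C$ is held fixed in the gradient:
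\begin{itemize}
\item[(i)] $w_j=0$, and $P_\theta(C)\le\alpha_j$ for all $\theta\in\Theta_j$;
\item[(ii)] $w_j>0$, $P_{\theta_j}(C)=\alpha_j$, and $(\theta-\theta_j)^\top\nabla P_{\theta_j}(C)\le0$ for all $\theta\in\Theta_j$.
\end{itemize}
\end{itemize}
\end{lemma}

\begin{proof}
The difference between the two sides in (a) is $\E_*\{(\one_C-\delta)(1-\Lambda)\}$. The integrand is zero on $F$ and nonnegative elsewhere, and $\Lambda\ne1$ almost everywhere. This proves (a).

For (b), write
\begin{equation}\label{Bform}
B=P_*(F)+\sum_jw_j\{\alpha_j-P_{\theta_j}(F)\}+\E_*\{\one_{F^c}(1-\Lambda)_+\}.
\end{equation}
Each coefficient of $w_j$ is bounded below by a positive constant, and $B=1$ at $w=0$. So $w$ is bounded along a minimizing sequence. Pass to a subsequence on which $w$ converges and each $\theta_j$ either converges or tends to infinity. In the second case $L_{\theta_j}\to0$ pointwise. By dominated convergence in \eqref{Bform}, the limit of $B$ is at least its value at the limiting parameters with $w_j$ set to zero for those indices. The minimum is therefore attained.

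Since $P_*(\Lambda=1)=0$, dominated convergence allows us to differentiate \eqref{Bform}:
\[
\partial B/\partial w_j=\alpha_j-P_{\theta_j}(C),\qquad \nabla_{\theta_j}B=-w_j\nabla P_{\theta_j}(C).
\]
The first derivative is one-sided at $w_j=0$. If $w_j>0$, the first-order conditions over the convex set $\Theta_j$ give (ii). If $w_j=0$, replacing $\theta_j$ by any $\theta\in\Theta_j$ gives another minimizer with the same $C$. The right derivative in $w_j$ is nonnegative there, which gives (i).
\end{proof}

The next lemma is a special case of variation diminishing.

\begin{lemma}[Single peak]\label{l2}
Let $f$ be bounded, Lipschitz and nonconstant, and let $h(\eta)=\int f(r)\Phi'(r-\eta)\,dr$. If $f$ is monotone, then $h'$ has no zero. If $f$ is nondecreasing on $(-\infty,r_0]$ and nonincreasing on $[r_0,\infty)$, then $h'$ has at most one zero, and is positive before it and negative after it.
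\end{lemma}

\begin{proof}
We have $h'(\eta)=\int f'(r)\Phi'(r-\eta)\,dr$, which gives the first claim. For the second,
\[
e^{\eta^2/2-\eta r_0}h'(\eta)=\int f'(r)\Phi'(r)e^{\eta(r-r_0)}\,dr .
\]
The right side is strictly decreasing in $\eta$, because $f'(r)(r-r_0)\le0$, with strict inequality on a set of positive measure.
\end{proof}

\subsection{Proof of Theorem~\ref{t1}}

\begin{proof}
Apply Lemma~\ref{l1} with $\theta_*=(\mu,d)$ and $F=\{z>z_L\}$. The null sets are $\{(0,0)\}$, with level $\alpha$ and weight $w_0$, and $\{0\}\times\R$, with level $\alpha_U$, weight $w_1$ and point $(0,\xi)$. On both sets $P_\theta(F)=\alpha_L<\alpha$. Since
\[
L_{(0,\eta)}(z,r)=\exp\{-\mu z+\mu^2/2+(\eta-d)r-(\eta^2-d^2)/2\},
\]
we have $C=\{z>t(r)\}$ and $P_{(0,\eta)}(C)=s(\eta)$.

\medskip\noindent\textbf{Shape of the boundary.}
Consider any $w_0,w_1\ge0$ and $\xi$ for which
\begin{equation}\label{weak}
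s(0)\le\alpha,\qquad s(\xi)=\alpha_U,\qquad s'(\xi)=0.
\end{equation}
Then $s$ is nonconstant, so $t$ is nonconstant, finite and Lipschitz. If $w_0=0$, $w_1=0$ or $\xi\le d$, then $t$ is monotone, and Lemma~\ref{l2} contradicts $s'(\xi)=0$. Hence $w_0,w_1>0$ and $\xi>d$.

The second expression in \eqref{bdry} is then convex and tends to infinity in both directions. So $t$ is first nonincreasing and then nondecreasing. By Lemma~\ref{l2},
\begin{equation}\label{peak}
s\text{ increases strictly on }(-\infty,\xi]\text{ and decreases strictly on }[\xi,\infty).
\end{equation}

\noindent\textbf{Existence.}
Take a minimizer of $B$. If $w_1=0$, then $C$ contains a half-plane $\{\mu z+dr>c\}$, so $s(\eta)\to1$ as $\eta\to\infty$. This contradicts case (i) of Lemma~\ref{l1}(b), because $\alpha_U<1$. Thus $w_1>0$, and Lemma~\ref{l1}(b) gives \eqref{weak}. The previous step gives $w_0>0$, and case (ii) then gives $s(0)=\alpha$. So \eqref{eqs} has a solution.

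\medskip\noindent\textbf{Validity.}
Take any solution of \eqref{eqs}, with test $\delta^*$. For $u\le0$ we have $p_{\delta^*}(u,\eta)\le s(\eta)$. By \eqref{peak}, this is at most $\alpha_U$ for all $\eta$, and at most $\alpha$ for $\eta\le0$. Requirement (R3) holds because $t\le z_L$. This proves (b).

\medskip\noindent\textbf{Optimality.}
Lemma~\ref{l1}(a) with $\delta=\delta^*$ gives $B=p_{\delta^*}(\mu,d)$, which is the integral in \eqref{Pi}. Now let $\delta$ satisfy (R3), $p_\delta(0,0)\le\alpha$ and $p_\delta(0,\xi)\le\alpha_U$. The same lemma gives $p_\delta(\mu,d)\le B$, with equality only if $\delta=\delta^*$ almost everywhere. This proves (c). For arbitrary constants, the right side of \eqref{dual} equals the corresponding $B$. Lemma~\ref{l1}(a), applied to the optimal test, shows that this is at least $\Pi$. This proves (d).

\medskip\noindent\textbf{Uniqueness.}
By (b) and (c), two solutions define the same test almost everywhere. They therefore have the same continuous boundary $t$ and the same $s$. By \eqref{peak}, they have the same $\xi$. On the nonempty open interval $\{t<z_L\}$, the two exponentials in \eqref{bdry} are linearly independent, so the weights also agree. This completes (a).
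\end{proof}

We record one consequence. Let $\mathcal T$ be the class of tests that satisfy (R2) and (R3) and have $p_\delta\le\alpha$ on $\{u\le0,\eta\le0\}$. This class does not depend on $(\mu,d)$, and
\begin{equation}\label{env}
\Pi(\mu,d)=\max_{\delta\in\mathcal T}p_\delta(\mu,d).
\end{equation}
Every $p_\delta$ is $1$-Lipschitz, since $\nabla p_\theta=\E_\theta\{\delta(T)(T-\theta)\}$ has norm at most one. Hence $\Pi$ is $1$-Lipschitz. Also, the solution of \eqref{eqs} has a Borel graph, so it is a Borel function of $(\mu,d)$.

\subsection{Proof of Theorem~\ref{t2}}

\begin{proof}
Constants may depend on $\epsilon$, $\bpA$ and the range of $\hat a$. Under Assumption~\ref{a1}, $a$ is bounded above and away from zero, because $1-\bpA\le e_0+e_E\le1$. All true and fitted scores are uniformly bounded.

\medskip\noindent\textbf{Moments of the fitted scores.}
Condition on the pilots. Randomization gives $\E\hat U_R=\bpS\tau$ for any fitted functions. If $b=0$, conditioning on $X$ gives
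\begin{equation}\label{bias}
\E\hat U_D=\E\{\hat a(\pi_S-\hat\pi_S)(m_0-\hat m_0)\}.
\end{equation}
For real $x,y$ and any $b$, the variance of $x\hat U_R+y\hat U_D$ is at least its mean conditional variance given $(S,X,A)$. That is at least
\[
\epsilon\,\E\big[\pi_Sx^2+\pi_S\{y\hat a(1-\hat\pi_S)-x\}^2+(1-\pi_S)y^2\hat a^2\hat\pi_S^2\big].
\]
Now $x^2+(c-x)^2\ge(x^2+c^2)/3$ for all $c$, and $\pi_S(1-\hat\pi_S)^2+(1-\pi_S)\hat\pi_S^2\ge\pi_S(1-\pi_S)$. The variance is thus at least $(\epsilon^2/3)(x^2+y^2\inf\hat a^2)$. So the conditional covariance $\Sigma_n$ of $\hat U$ has eigenvalues bounded away from zero. As $\ell_n\to\infty$, we get $\hat\Sigma-\Sigma_n=o_p(1)$ and $\hat M\Sigma_n\hat M^\top\to I_2$ in probability.

\medskip\noindent\textbf{The true scores without drift.}
Suppose $b=0$. Put $\psi_R=U_R-S\tau$, $\psi_D=U_D$ and $\psi_H=\psi_R+\psi_D$. Using $1-ae_E=He_0/v_0$, we find
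\begin{equation}\label{psiH}
\psi_H=S(m_1-m_0-\tau)+\frac{I_1(Y-m_1)}{\bpA}-\pi_SH\left(\frac{I_0}{v_0}+\frac{I_E}{v_E}\right)(Y-m_0).
\end{equation}
All three functions have mean zero given $S$. Direct calculation gives $\|\psi_R\|^2=\bpS^2V_R$, $\|\psi_H\|^2=\bpS^2V_H$ and
\[
\E(\psi_H\psi_D\mid X)=-\pi_SHa\{\pi_S(1-\pi_S)-(1-\pi_S)\pi_S\}=0.
\]
Hence $\E(\psi_R\psi_D)=-\|\psi_D\|^2$, and $k_n=\|\psi_D\|/\|\psi_H\|$ satisfies $1+k_n^2=V_R/V_H$. The variance bound above also applies to $(\psi_R,\psi_D)$. So the three norms and $k_n$ are bounded above and away from zero. In particular, $k>0$.

Let $\zeta=(\zeta_1,\zeta_2)^\top$ be the Gram--Schmidt orthonormalization of $(\psi_R,\psi_D)$. It is uniformly bounded, and
\begin{equation}\label{line}
\psi_H=\frac{\|\psi_H\|^2}{\|\psi_R\|}(\zeta_1+k_n\zeta_2).
\end{equation}

\noindent\textbf{Validity.}
We use the following bound of \citet{bentkus}. For $N$ independent, identically distributed vectors in $\R^p$ with mean zero and identity covariance, the normalized sum and a standard normal vector differ in probability on any convex set by at most $400p^{1/4}N^{-1/2}$ times the third moment of the norm.

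The rejection region of $\hat\delta_n$ is the union of a half-plane and a convex set. By inclusion--exclusion, the bound applies to it with an extra factor of three. Two normal laws with the same mean and covariances $\hat M\Sigma_n\hat M^\top$ and $I_2$ have total variation distance $o_p(1)$, whatever that mean is. Therefore
\begin{equation}\label{approx}
\E(\hat\delta_n\mid\text{pilots})=p_{\hat\delta^*}(u_n,\eta_n)+o_p(1),
\end{equation}
where $\hat\delta^*\in\mathcal T$ is the optimal test for $(\hat\mu,\hat d)$. With probability tending to one,
\[
u_n=\frac{\sqrt N\,\bpS\tau}{\hat\Sigma_{11}^{1/2}},\qquad
\eta_n=\frac{\sqrt N\,\E\hat U_D}{(\det\hat\Sigma/\hat\Sigma_{11})^{1/2}}-\frac{\hat\Sigma_{12}}{(\det\hat\Sigma)^{1/2}}\,u_n .
\]
Under the null, $u_n\le0$, so \eqref{approx} is at most $\alpha_U+o_p(1)$.

Suppose Assumption~\ref{a2} also holds. By \eqref{bias}, the first term of $\eta_n$ is $o_p(1)$. Also $\hat\Sigma_{12}=-\|\psi_D\|^2+o_p(1)$, which is negative with probability tending to one. So the positive part of $\eta_n$ is $o_p(1)$. By the definition of $\mathcal T$ and the Lipschitz property, \eqref{approx} is at most $\alpha+o_p(1)$. Taking expectations gives both levels. The floor holds by construction, which proves (a).

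\medskip\noindent\textbf{Attainment.}
Along the alternative sequence, $\tau\to0$ and
\[
\hat\Sigma_{11}=\|\psi_R\|^2+o_p(1),\qquad
\frac{-\hat\Sigma_{12}}{(\det\hat\Sigma)^{1/2}}=k_n+o_p(1).
\]
Thus $(u_n,\eta_n)\to(\mu,k\mu)$ in probability, and the stated plug-in pair has the same limit. By the Lipschitz property, \eqref{approx} differs from $\Pi(\hat\mu,\hat d)$ by $o_p(1)$. Continuity of $\Pi$ proves (c).

\medskip\noindent\textbf{Two null sequences.}
Let $d=k\mu$, and let $(w_0,w_1,\xi)$ solve \eqref{eqs}. For a bounded sequence $h=h_n\in\R^2$, write $h^\top\zeta=x\psi_H+y\psi_D$, and put $g=S(m_1-m_0-\tau)$. For large $n$, define a law $Q_h$ by
\[
\frac{dQ_h}{dP_n}=\left(1+\frac{xg}{\sqrt n}\right)\left(1+\frac{x(\psi_H-g)+y\psi_D}{\sqrt n}\right)
=1+\frac{h^\top\zeta}{\sqrt n}+O(n^{-1}),
\]
where the remainder is uniform. The first factor depends only on $(S,X)$ and has mean one given $S$. The second has mean one given $(S,X,A)$. So $Q_h$ is a probability law with the same $\bpS$ and the same randomization. Its functions $\pi_S,m_j,v_j,a$ differ from those of $P_n$ by $O(n^{-1/2})$ uniformly, and Assumption~\ref{a1} holds with $\epsilon/2$. If $y=0$, then \eqref{psiH} shows that $m_0$ and $m_E$ both change by exactly $-x\pi_SH/\sqrt n$. In that case $Q_h$ has no drift.

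The score $U_R$, built from the functions of $P_n$, has mean $\bpS\tau(Q_h)$ under $Q_h$, by randomization. Hence
\[
\sqrt n\,\tau(Q_h)/\sqrt{V_R}=\mu_n+h_1+O(n^{-1/2}),
\]
where $V_R$ and $\mu_n=\sqrt n\,\tau/\sqrt{V_R}$ are evaluated at $P_n$. Let $Q_{n,0}$ and $Q_{n,1}$ correspond respectively to
\[
h=-(\mu_n+n^{-1/4})(1,k_n)\qquad\text{and}\qquad h=(-\mu_n-n^{-1/4},\ \xi-d).
\]
Both have $\tau<0$ for large $n$. By \eqref{line}, $Q_{n,0}$ has $y=0$, and hence no drift.

Let $\bar\zeta_n=n^{-1/2}\sum_{i\le n}\zeta(O_i)$, which converges in law to $N(0,I_2)$ under $P_n$. A Taylor expansion gives
\[
\log(dQ_h^n/dP_n^n)=h^\top\bar\zeta_n-\|h\|^2/2+o_p(1).
\]
Also $Z_n=\mu+\bar\zeta_{n,1}+o_p(1)$. Indeed, $\hat U_R-U_R$ has conditional mean zero and variance $o_p(1)$, the pilots are a vanishing fraction of the sample, and $\tau\to0$. Therefore $Z_n$ and the two likelihood ratios $L_{n,0},L_{n,1}$ converge jointly in law to $Z$, $L_{(0,0)}(Z,R)$ and $L_{(0,\xi)}(Z,R)$, where $(Z,R)\sim N\{(\mu,d),I_2\}$.

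The limiting ratios have mean one. So the $L_{n,j}$ are uniformly integrable, and $Q_{n,j}^n$ is contiguous to $P_n^n$ by Le Cam's first lemma \citep[Lemma 6.4]{vdv}. Contiguity transfers the $o_p$ statements of Assumption~\ref{a2} to $Q_{n,0}$. The two $L^2$ norms are equivalent, and changing the target functions by $O(n^{-1/2})$ adds only $o_p(n^{-1/2})$ to the product of errors. Thus $Q_{n,0}$ satisfies Assumption~\ref{a2}.

\medskip\noindent\textbf{Upper bound.}
Let $\delta_n$ be valid. By the previous step, $\limsup\E_{Q_{n,0}}\delta_n\le\alpha$ and $\limsup\E_{Q_{n,1}}\delta_n\le\alpha_U$. Put $\Lambda_n=w_0L_{n,0}+w_1L_{n,1}$. Since $\delta_n=1$ on $\{Z_n>z_L\}$,
\[
\E_{P_n}\delta_n\le w_0\E_{Q_{n,0}}\delta_n+w_1\E_{Q_{n,1}}\delta_n
+\E_{P_n}\big[(1-\Lambda_n)_+-\one\{Z_n>z_L\}(\Lambda_n-1)_+\big].
\]
By joint convergence and uniform integrability, the last expectation tends to $\E_*\{\one_C(1-\Lambda)\}$. The limit superior is therefore at most $B=\Pi(\mu,d)$. This proves (b).
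\end{proof}

\subsection{Proof of Theorem~\ref{t3}}

\begin{proof}
Continuity was shown after \eqref{env}. Fix $(\mu,d)$, and write $p=p_{\delta^*}$. On the interval $\mathcal I=\{t<z_L\}$, define
\[
\nu(dr)=\Phi'\{t(r)-\mu\}\Phi'(r-d)\,dr,\qquad q(r)=w_1L_{(0,\xi)}\{t(r),r\}.
\]
The function $q$ is the share of the second exponential in \eqref{bdry}. It lies in $(0,1)$ and is strictly increasing, and $t'=(\xi q-d)/\mu$ on $\mathcal I$. Outside $\mathcal I$, $t'=0$ almost everywhere. Differentiation gives
\[
\partial_\eta p(\mu,d)=-\int t'\,d\nu,\qquad
\partial_up(\mu,d)\ge\nu(\mathcal I),\qquad
0=s'(\xi)=-\frac1{w_1}\int t'q\,d\nu .
\]
It follows that
\begin{equation}\label{deta}
\frac d\xi\,\partial_\eta p(\mu,d)=\int t'\left(q-\frac d\xi\right)d\nu=\frac\xi\mu\int\left(q-\frac d\xi\right)^2d\nu>0,
\end{equation}
and that
\[
d\cdot\partial_up(\mu,d)-\mu\,\partial_\eta p(\mu,d)\ge\int(d+\mu t')\,d\nu=\xi\int q\,d\nu>0 .
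\]
Up to positive factors, these are the derivatives of $p$ as $\mu_H$ increases with $\mu$ fixed, and as $\mu$ increases with $\mu_H$ fixed. By \eqref{env}, $\Pi\ge p$ everywhere, with equality at $(\mu,d)$. So $\Pi$ has a positive lower right Dini derivative at every point of each such path. Being continuous, it is strictly increasing along the path.

Since $t$ is not monotone, $\delta^*$ is not almost everywhere equal to the indicator of a half-plane. The RCT-only level-$\alpha$ test satisfies (R1)--(R3), so Theorem~\ref{t1}(c) gives the strict lower bound in \eqref{sand}. The test $\delta^*$ has level $\alpha_U$ at $(0,d)$ and level $\alpha$ at $(0,0)$. The unique Neyman--Pearson tests of these two points against $(\mu,d)$ are half-planes, with the two powers on the right of \eqref{sand}. This gives the strict upper bounds.
\end{proof}

\subsection{Proof of Corollary~\ref{c1}}

\begin{proof}
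If $k\mu\le2\Delta$, some $\eta$ lies in both $[-\Delta,\Delta]$ and $[k\mu-\Delta,k\mu+\Delta]$. The Neyman--Pearson lemma for $(0,\eta)$ against $(\mu,\eta)$ proves (a).

For (b), replace $R$ by $R-\Delta$. The level-$\alpha$ null set then contains $(0,0)$ and lies in $\{u\le0,\eta\le0\}$, and the alternatives are $\{\mu\}\times[d,d+2\Delta]$. By the proof of Theorem~\ref{t1}, $\delta^*$ meets the requirements and is the only such test with power at least $\Pi(\mu,d)$ at $(\mu,d)$. By Lemma~\ref{l2} with $f=\Phi(\mu-t)$, its minimum power over the interval occurs at an endpoint. This gives the criterion. The last claim follows from \eqref{deta}.
\end{proof}

\subsection{Proof of Theorem~\ref{t4}}

\begin{proof}
Apply Lemma~\ref{l1} with $F=\emptyset$, so that $B$ is the objective in the theorem. Take any minimizer. The function $\Lambda$ is convex, so $C=\{\Lambda<1\}$ is convex. By the theorem of \citet{prekopa} that a convolution of log-concave functions is log-concave, $\theta\mapsto P_\theta(C)$ is log-concave.

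If $w_j>0$, then $P_{\theta_j}(C)=\alpha_j>0$, so $\log P_\theta(C)$ is finite, smooth and concave. Case (ii) of Lemma~\ref{l1}(b) then shows that $\theta_j$ maximizes it over $\Theta_j$. If $w_j=0$, case (i) applies. In both cases $\sup_{\Theta_j}P_\theta(C)\le\alpha_j$, so $\one_C$ meets every constraint.

Finally, $w_j\{\alpha_j-P_{\theta_j}(C)\}=0$ for every $j$. By Lemma~\ref{l1}(a), $\one_C$ has power $B$, and every test that meets the constraints and differs from $\one_C$ on a set of positive measure has less power.
\end{proof}

\end{document}
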